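\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\newcommand{\OPT}{\mathtt{OPT}}
\newcommand{\MOPT}{\mathtt{MOPT}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}

\begin{document}

\title{An Approximation Scheme for Multiplicative Bidding\\ with Multiplicative Prices and Monotone Values}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In multiplicative bidding, an advertiser with a budget chooses one multiplier for each row and each column of a table of auctions, and bids their product in each cell. Bateni, Feldman, Mirrokni and Wong gave an $O(\log m)$-approximation for tables with $m$ rows, multiplicative prices and monotone values. They left open how well the best multiplicative bid can be approximated in this case. We give a deterministic polynomial-time approximation scheme. It respects the budget exactly, does not need prices to be small, and extends to tables whose rows split into any constant number of monotone groups. We also show that there is no fully polynomial scheme unless $\mathbf P=\mathbf{NP}$, and no efficient scheme unless $\mathbf{FPT}=\mathbf{W[1]}$. Finally, each hypothesis is needed. Unless $\mathbf P=\mathbf{NP}$, there is no approximation scheme if the values are arbitrary, if the prices are arbitrary, or if a third feature is added.
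\end{abstract}

\section{Introduction}

Search engines let advertisers adjust their bids according to features of a query, such as its location and its time of day. The adjustments for different features are multiplied together. This keeps a campaign short to describe, but it ties the auctions to one another: raising the bid on one valuable combination of features also raises it on many others. Choosing the adjustments under a budget is therefore harder than solving a knapsack problem.

Bateni, Feldman, Mirrokni and Wong~\cite{BFMW} formalized this task. In their search auction data, prices were close to a product of one factor per feature, and values were close to monotone. Their main theorem is an $O(\log m)$-approximation under these two conditions. In this paper we show that, under the same conditions, an advertiser can come within a factor $1-\epsilon$ of the best possible bid in polynomial time. We first recall the model, and then describe the results in Section~\ref{sec:results}.

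\subsection{Model}

\paragraph{The Multiplicative Bidding Problem.}
Each cell $(i,j)\in[m]\times[n]$ has a price $p_{ij}>0$ and a value $v_{ij}\ge0$. The advertiser chooses multipliers $r_i,c_j\ge0$ and \emph{captures} the cells with $r_ic_j\ge p_{ij}$. The captured cells must cost at most a budget $B$, and their total value is to be maximized. All numbers are rational, and $|\cI|$ denotes the bit length of the instance.

Prices are \emph{multiplicative} if $p_{ij}=p_iq_j$ for positive \emph{factors} $p_i,q_j$. A set of rows is \emph{monotone} if it can be ordered so that, in every column, its values are nonincreasing. Values are \emph{$w$-monotone} if the rows can be partitioned into at most $w$ monotone groups. The case $w=1$ is that of \emph{monotone values} in~\cite{BFMW}. A partition with the least $w$ is a minimum chain partition and can be found by bipartite matching, so we take it as given.

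\paragraph{Staircases.}
We write a set of cells as $S=(S_1,\dots,S_n)$, where $S_j\subseteq[m]$ is its part in column $j$. It is a \emph{staircase} if the sets $S_j$ are pairwise comparable under inclusion. Equivalently, the rows and columns can be arranged in a single linear order so that $S$ consists of the cells whose row precedes their column.

With multiplicative prices, the sets of cells that can be captured are exactly the staircases \cite[Lemmas 7 and 8]{BFMW}. Indeed, capture means $(r_i/p_i)(c_j/q_j)\ge1$, which gives nested columns. Conversely, given positions $\operatorname{pos}(\cdot)\in[m+n]$ in a linear order, one bids $r_i=p_i/\operatorname{pos}(i)$ and $c_j=q_j\operatorname{pos}(j)$. Writing $p(A)=\sum_{i\in A}p_i$ and $v_j(A)=\sum_{i\in A}v_{ij}$, we have
\[
\cost(S)=\sum_jq_j\,p(S_j),\qquad \val(S)=\sum_jv_j(S_j).
\]

\paragraph{Approximation benchmarks.}
Two benchmarks appear in~\cite{BFMW}. The \emph{multiplicative bidding optimum} $\MOPT$ is the optimum of the problem above. The \emph{individual bidding optimum} $\OPT\ge\MOPT$ allows a separate bid in every cell. The $O(\log m)$ guarantee holds against $\OPT$, and hence against $\MOPT$. The conclusion of~\cite{BFMW} raises the question of better ratios against $\MOPT$.

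All ratios in this paper are against $\MOPT$. We do not study the quotient $\OPT/\MOPT$, which no algorithm can affect. A bid of value $(1-\epsilon)\MOPT$ achieves, on every instance and up to the factor $1-\epsilon$, the best ratio against $\OPT$ that any bid can achieve.

\subsection{Our contributions and techniques}\label{sec:results}

Our main result (Theorem~\ref{thm:main}) is a deterministic algorithm for multiplicative prices and $w$-monotone values. It spends at most $B$, obtains value at least $(1-\epsilon)\MOPT$, and runs in time
\[
(m/\epsilon)^{O(w\epsilon^{-3}\log(1/\epsilon))}\; n^{O(1/\epsilon)}\;|\cI|^{O(1)}.
\]
This is a polynomial-time approximation scheme (PTAS) for every fixed $w$. For $w=1$ it inherits the guarantee $\Omega(\OPT/\log m)$ of~\cite{BFMW}, and it can outperform the algorithm given there by a logarithmic factor. To see this, take $m=n$, unit prices, value $1$ on the cells with $ij\le m$ and value $0$ elsewhere, and let $B=\Theta(m\log m)$ be the number of cells of value $1$. Then $\MOPT=B$, while that algorithm returns a rectangle of such cells, which is worth at most $m$.

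The algorithm has three ingredients. First, we construct a polynomial-size \emph{menu} of row sets into which any staircase can be rounded, with its columns still nested and its cost almost unchanged. Second, we show how to optimize over the chains in a menu. The difficulty is that each column chooses just one set from a long chain, so a direct dynamic program would have to remember which columns have already chosen. We cut the chain into short \emph{flights} and let every column choose again in each flight, paying in full each time. The flights then become independent, and the repeated payments are small because prices grow geometrically along the chain. Third, we isolate a \emph{core} of constantly many cells that is never rounded, and save enough budget outside it to pay for all the rounding.

Table~\ref{tab:results} also lists our hardness results. A scheme is \emph{fully polynomial} (an FPTAS) if it runs in time $(|\cI|/\epsilon)^{O(1)}$, and \emph{efficient} (an EPTAS) if it runs in time $f(\epsilon)|\cI|^{O(1)}$ for a computable $f$.

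\begin{table}[ht]
\centering\small
\caption{Approximating $\MOPT$. Lemma~\ref{lem:eptas} assumes $\mathbf{FPT}\ne\mathbf{W[1]}$, and the other lower bounds assume $\mathbf P\neq\mathbf{NP}$.}\label{tab:results}
\medskip
\begin{tabular}{|l|c|c|c|c|}
\hline
 & Multiplicative prices & Multiplicative & Monotone & Both conditions,\\
 & and monotone values & prices only & values only & three features\\
\hline
Algorithm in \cite{BFMW} & $O(\log m)$ & $O(\sqrt n)$ & $O(\sqrt n)$ & --\\
\hline
New algorithm & $1+\epsilon$ (Theorem~\ref{thm:main}) & -- & -- & --\\
\hline
New hardness & no FPTAS, no EPTAS & no PTAS & $n^{1/2-\epsilon}$ & no PTAS\\
 & Lemmas~\ref{lem:fptas} and~\ref{lem:eptas} & Lemma~\ref{lem:apx} & Lemma~\ref{lem:prices} & Lemma~\ref{lem:three}\\
\hline
\end{tabular}
\end{table}

\subsection{Related work}

The closest work is~\cite{BFMW}. From it we take staircases, the grouping of rows into strips of equal rounded price, and the observation that one should buy a tower in each strip. Lemmas~\ref{lem:prices} and~\ref{lem:three} build on its reduction from independent set, in which capturing diagonal cells forces the capture of other cells. We know of no earlier constant-factor approximation to $\MOPT$ for multiplicative prices and monotone values. Uniform bidding under a budget was studied by Feldman et al.~\cite{FMPS}, and multiplicative reserve prices by Bateni et al.~\cite{BEMS}.

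Chains of nested sets also arise in incremental knapsack problems~\cite{AS,FSZ}. There the periods and their capacities are given in advance, whereas here each column chooses its place in the chain and all columns share one budget. Our menu uses the counting argument of Chekuri and Khanna~\cite{CK} for multiple knapsack. It is close in spirit to the rounded count vectors in the PTAS of Aouad and Segev~\cite{AS}. The cuts between flights are placed by the shifting technique~\cite{Baker,HM}. Scaling values~\cite{IK} and guessing the most valuable items~\cite{Sahni} are standard for knapsack. Lemma~\ref{lem:eptas} is analogous to a result of Kulik and Shachnai~\cite{KS} for two-dimensional knapsack.

\section{Hardness results}

We show that a PTAS is the most one can expect, and that its hypotheses cannot be dropped. Sections~\ref{sec:flights} and~\ref{sec:ptas} do not depend on this section. Let $\alpha$ denote the independence number of a graph $G=(V,E)$ with $N$ vertices. We use three known facts.
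\begin{itemize}
\item[(H1)] For some constant $\gamma>0$, given a graph of maximum degree at most $3$ and an integer $k\le N$, it is NP-hard to distinguish $\alpha\ge k$ from $\alpha\le k-\gamma N$ \cite{ALMSS,PY,AK}.
\item[(H2)] For every $\beta\in(0,1/2)$, it is NP-hard to distinguish $\alpha\ge N^{1-\beta}$ from $\alpha\le N^\beta$ in general graphs \cite{Hastad,Zuckerman}.
\item[(H3)] Deciding whether a graph has a clique of size $k$ is $\mathbf{W[1]}$-complete with parameter $k$ \cite{DF}.
\end{itemize}

We begin by removing the budget. For a matrix $\pi$ of \emph{profits}, possibly negative, let $\Pi$ be the largest total profit of any staircase.

\begin{lemma}\label{lem:filler}
Suppose that $\pi_{ij}\ge-p_iq_j$ for all $i,j$, and let $B\ge\sum_{i,j}p_iq_j$ be an integer. Set $v_{ij}=p_iq_j+\pi_{ij}$. Add $2B$ \emph{filler} columns with factor $1/(2\sum_ip_i)$, in which values equal prices. Then $B+\Pi-\frac12\le\MOPT\le B+\Pi$.
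\end{lemma}
\begin{proof}
The value of a staircase is its cost plus its profit in the original columns. This gives the upper bound. For the lower bound, take a staircase of profit $\Pi$ and add entire filler columns, each costing $\frac12$, for as long as the budget allows.
\end{proof}

\begin{lemma}\label{lem:gadget}
Given a graph of maximum degree at most $3$, put $H=50N$. One can construct in polynomial time an integer profit matrix with
\[
\Pi=300H+4N+6|E|+\alpha .
\]
It has a row for each vertex, a column for each edge, $24$ \emph{anchor} rows and $24$ anchor columns. Entries between two anchors are $\pm H$, entries involving one anchor lie in $[-5,5]$, and the other entries are $0$ or $1$.
\end{lemma}
\begin{proof}
We view staircases as linear orders. Call the anchor rows $a_1,\dots,a_{24}$ and the anchor columns $b_1,\dots,b_{24}$. Entry $(a_s,b_t)$ is $H$ if $s\le t$ and $-H$ otherwise. Thus the order $a_1,b_1,a_2,b_2,\dots$ earns $300H$ from these entries, and any other order of the anchors earns at most $299H$.

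Given this order of the anchors and $t\in[12]$, we say that a row is in \emph{slot} $t$ if it lies between $b_{2t-1}$ and $b_{2t}$. A column is in slot $t$ if it lies between $a_{2t-1}$ and $a_{2t}$. Everything in slot $t$ precedes everything in a later slot. We give a row a \emph{bonus} $x$ for slot $t$ by putting $-x$ in column $b_{2t-1}$ and $x$ in column $b_{2t}$. We give a column this bonus by putting $x$ in row $a_{2t-1}$ and $-x$ in row $a_{2t}$. In both cases the two entries contribute $x$ in slot $t$ and $0$ elsewhere.

Take a proper coloring $\chi:V\to\{0,1,2,3\}$. The remaining nonzero entries are as follows.
\begin{itemize}
\item The row of a vertex $u$ has bonus $4$ for slot $3\chi(u)+1$ and bonus $5$ for slot $3\chi(u)+3$.
\item The column of an edge $uv$ with $\chi(u)<\chi(v)$ has entry $1$ in rows $u$ and $v$. It has bonus $5$ for slot $3\chi(u)+2$ and bonus $4$ for slot $3\chi(v)+2$.
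\end{itemize}
The absolute values of these entries sum to $18N+20|E|\le48N<H$, so an optimal order arranges the anchors as above. A vertex row or edge column then earns at least $4$ in a bonus slot and at most $3$ elsewhere. Hence in an optimal order each of them is in a bonus slot.

Let $z_u=1$ if row $u$ is in its earlier bonus slot, and $z_u=0$ otherwise. The bonus of this row is $5-z_u$. Column $uv$ earns $5+z_u$ in its earlier slot and $4+1+z_v$ in its later slot. Therefore
\[
\Pi=300H+5N+5|E|+\max_{z\in\{0,1\}^V}\Big(\sum_{uv\in E}\max(z_u,z_v)-\sum_uz_u\Big).
\]
If $U=\{u:z_u=0\}$ spans $e(U)$ edges, the expression in parentheses equals $|E|-N+|U|-e(U)$. Finally, $\max_U(|U|-e(U))=\alpha$, since deleting one endpoint of each edge inside $U$ leaves an independent set.
\end{proof}

Two choices of prices for this matrix give the next two results.

\begin{lemma}\label{lem:fptas}
Unless $\mathbf P=\mathbf{NP}$, there is no FPTAS for multiplicative prices and monotone values, even when every price is a vanishing fraction of the budget.
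\end{lemma}
\begin{proof}
Number the rows of the matrix in Lemma~\ref{lem:gadget} arbitrarily. Apply Lemma~\ref{lem:filler} with $p_i=2Hi$, $q_j=1$ and $B=N\sum_{i,j}p_iq_j$. Since $|\pi_{ij}|\le H$, values are nondecreasing in $i$. Every price is at most $B/N$, the number $B$ is polynomial in $N$, and $\MOPT\le2B$. With $\epsilon=1/(8B)$, an FPTAS would return a value in $[B+\Pi-\frac34,B+\Pi]$. This determines the integer $\Pi$, and hence $\alpha$.
\end{proof}

\begin{lemma}\label{lem:apx}
Unless $\mathbf P=\mathbf{NP}$, there is no PTAS for multiplicative prices and arbitrary values.
\end{lemma}
\begin{proof}
Give factor $N$ to anchor rows, $1$ to vertex rows, $50$ to anchor columns and $50/N$ to edge columns. Then $\pi_{ij}\ge-p_iq_j$, and the prices sum to at most $25N\cdot1275$. Apply Lemma~\ref{lem:filler} with $B=32000N$. Now $\MOPT=O(N)$, and $\MOPT$ is within $\frac12$ of $\alpha$ plus a known integer. The claim follows from (H1).
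\end{proof}

Next we show that the exponent in the running time has to depend on $\epsilon$. Unlike Lemma~\ref{lem:fptas}, this construction uses cells that are large compared with the budget.

\begin{lemma}\label{lem:eptas}
Unless $\mathbf{FPT}=\mathbf{W[1]}$, there is no EPTAS for multiplicative prices and monotone values.
\end{lemma}
\begin{proof}
Take a graph on $[N]$ and an integer $k\ge2$. Put $g=2k$, $h=\binom k2$, $D=4gh+1$, $M=D^{gh}$, and
\[
P_a=M+D^a\quad(0\le a<g),\qquad Q_b=M+D^{gb}\quad(0\le b<h).
\]
Let $P=\sum_aP_a$, $Q=\sum_bQ_b$ and $\tau=1/(2kNQ)$. Identify the indices $a$ with the symbols $s^+,s^-$ for $s\in[k]$, and the indices $b$ with the pairs $s<t$ in $[k]$. The instance is as follows.
\begin{itemize}
\item Row group $a$ has a row $(a,x)$ with factor $P_a+\tau x$ for each $x\in\{0,\dots,N\}$.
\item Column group $b=(s,t)$ has a column with factor $Q_b$ for each ordered pair $(u_s,u_t)$ of adjacent vertices.
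\item In such a column, call the cell in row $(s^+,x)$ \emph{short} if $x<u_s$, and the cell in row $(s^-,x)$ short if $x<N-u_s$. Do the same for $t$. A cell in block $(a,b)$ has value $P_aQ_b-1$ if it is short, and $P_aQ_b$ otherwise.
\item The budget is $B=(P+\tau kN)Q=PQ+\frac12$.
\end{itemize}
Values are nondecreasing in the lexicographic order of $(a,x)$. We claim that $\MOPT\ge PQ$ if and only if there is a $k$-clique. Given a clique $u_1,\dots,u_k$, take the rectangle formed by the rows $(s^+,u_s)$ and $(s^-,N-u_s)$ and the column $(u_s,u_t)$ of each group $(s,t)$. It has cost $B$ and value $PQ$.

Conversely, let a staircase have cost at most $B$, value at least $PQ$, and $n_{ab}$ cells in block $(a,b)$. The integer $\sum n_{ab}P_aQ_b$ lies between its value and its cost. So this integer equals $PQ$, and no short cell is captured. Since $M\le P_a,Q_b\le2M$, we get $\sum n_{ab}\le4gh<D$. Reducing modulo $M$ gives
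\[
\sum_{a,b}n_{ab}D^{a+gb}\equiv\sum_{a,b}D^{a+gb}\pmod{D^{gh}} .
\]
Both sides are base-$D$ expansions with $gh$ digits, so $n_{ab}=1$ for all $a,b$.

If the staircase met two rows of one group, then by nestedness some column would contain both, giving two cells in one block. The same holds with rows and columns exchanged. Thus the staircase is a rectangle with one row $(a,x_a)$ from each row group and one column from each column group. The budget gives $\sum_ax_a\le kN$. If a chosen column names the vertex $u$ for the index $s$, then $x_{s^+}\ge u$ and $x_{s^-}\ge N-u$. Hence $x_{s^+}+x_{s^-}\ge N$ for all $s$. Equality must hold throughout, so $u=x_{s^+}$. It follows that $x_{1^+},\dots,x_{k^+}$ are pairwise adjacent.

Values are integers, so an EPTAS with $\epsilon=1/(2PQ)$ decides whether $\MOPT\ge PQ$. This $\epsilon$ depends only on $k$, and the lemma follows from (H3).
\end{proof}

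Without multiplicative prices, monotone values do not help to improve the exponent in the $O(\sqrt n)$-approximation of \cite[Theorem 1]{BFMW}.

\begin{lemma}\label{lem:prices}
For every $\epsilon\in(0,1/2)$ it is NP-hard to approximate $\MOPT$ within $n^{1/2-\epsilon}$ for arbitrary prices, even when $m=n$ and values are monotone in both dimensions.
\end{lemma}
\begin{proof}
Take a graph on $[n]$ from (H2), with $\beta=\epsilon/2$, and put $t=\lceil\log_2(n+2)\rceil$. The instance is as follows.
\begin{itemize}
\item $v_{ab}=1$ for $a\ge b$, and $v_{ab}=0$ for $a<b$.
\item $p_{aa}=1$, and $p_{ab}=2^t$ for $a>b$.
\item For $a<b$, $p_{ab}=1/2$ if $ab\in E$, and $p_{ab}=n^{-2}$ otherwise.
\item $B=\lceil n^{1-\beta}\rceil+1$, which is less than $2^t$.
\end{itemize}
If $\alpha\ge n^{1-\beta}$, bid $r_a=c_a=1$ on an independent set of size $B-1$, and $0$ elsewhere. This is feasible, so $\MOPT\ge n^{1-\beta}$.

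Now let $\alpha\le n^\beta$ and consider any feasible bid. Its value is the number of captured diagonal cells. For each such cell $(a,a)$ we have $r_a>0$ and $c_a\ge1/r_a$. Put $e_a=\lfloor\log_2r_a\rfloor$, and color $a$ by $e_a\bmod(t+1)$. Let $a<b$ have the same color. Cell $(b,a)$ is not captured, so $r_b/r_a<2^t$ and $e_b-e_a<t+1$. Hence $e_b\le e_a$, and so $r_ac_b\ge r_a/r_b>1/2$. Thus every edge inside a color class costs the advertiser $1/2$.

A class of size $s\le B$ therefore spans $e\le2B$ edges. Tur\'an's theorem gives $\alpha\ge s^2/(s+2e)\ge s^2/(5B)$. As $\alpha B\le3n$, we obtain $\MOPT\le(t+1)\sqrt{15n}$. The two cases differ by a factor $\Omega(n^{1/2-\beta}/\log n)$.
\end{proof}

Finally, consider three features. A cell is now a triple, its price is a product of three factors, and its bid is a product of three multipliers.

\begin{lemma}\label{lem:three}
Unless $\mathbf P=\mathbf{NP}$, there is no PTAS for three features, even when prices are multiplicative and values are monotone in all three dimensions.
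\end{lemma}
\begin{proof}
Take an instance of (H1). The settings of each feature are indexed by $V\cup E$. Let $x_a,y_a$ for $a\in V$ be the standard basis of $\mathbb Z^{2N}$, and put $z_a=-x_a-y_a$. For an edge $e=ab$ with $a<b$, put
\[
x_e=-y_a-z_b,\qquad y_e=-z_a-x_b,\qquad z_e=-x_a-y_b .
\]
Then $x_i+y_j+z_l=0$ for the \emph{diagonal} cells $(i,i,i)$, and for the three \emph{side} cells $(e,a,b)$, $(b,e,a)$, $(a,b,e)$ of each edge.

No other cell $(i,j,l)$ has this property. To see this, add the two coordinates belonging to each vertex, modulo $3$. A vertex index contributes $1$ at that vertex, and an edge index contributes $-1$ at both endpoints. If $i,j,l$ are all vertices or all edges, the contributions cancel only when $i=j=l$. In the mixed case the total at each vertex lies in $[-2,2]$ and so must be $0$. The indices are then an edge and its two endpoints. The position of the edge determines those of its endpoints, because $x_a,y_a,z_a$ are distinct.

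Choose a linear map $h:\mathbb Z^{2N}\to\mathbb Z$ that does not vanish on any nonzero vector $x_i+y_j+z_l$, or on any of the vectors $x_i-x_{i'}$, $y_i-y_{i'}$, $z_i-z_{i'}$ with $i\ne i'$. There are $O(N^3)$ such vectors. We choose the coefficients of $h$ one at a time, and each vector excludes at most one choice, at its last nonzero coordinate. So coefficients of size $O(N^3)$ suffice.

Call $h(x_i+y_j+z_l)$ the \emph{level} of a cell, and let $K=2(N+|E|)^3$. The instance is as follows.
\begin{itemize}
\item The factors are $K^{h(x_i)}$, $K^{h(y_j)}$ and $K^{h(z_l)}$. They have polynomial bit length.
\item Diagonal cells and cells of positive level have value $1$. All other cells have value $0$.
\item $B=|E|+k+\frac12$.
\end{itemize}
Sorting each feature by its factors makes levels strictly increasing along each line of the table, so values are monotone in all three dimensions. Cells of positive level are unaffordable, cells of level $0$ cost $1$, and the cells of negative level cost at most $\frac12$ in total.

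Suppose that $J$ is an independent set of size $k$. Put $f(i)=1$ for $i\in V\setminus J$, and $f(i)=0$ for $i\in J\cup E$. In the first feature, bid the factor of $i$ times $2^{-h(x_i)-f(i)}$, and do likewise in the other two. A cell is captured exactly when its level plus $f(i)+f(j)+f(l)$ is at most $0$. Among the cells of nonnegative level, this selects just the diagonal cells of $J\cup E$. Thus $\MOPT\ge|E|+k$.

Conversely, let a feasible bid capture the diagonal cells of $U\subseteq V$ and $F\subseteq E$, so that its value is $W=|U|+|F|$. Consider an edge $e=ab\in F$ inside $U$. Its three side cells use the same nine multipliers as the diagonal cells of $a$, $b$ and $e$. So the product of their bids is at least $1$, and one of them is captured. There are at least $(|U|-\alpha)-(|E|-|F|)=W-\alpha-|E|$ such edges. At most $|E|+k$ cells of level $0$ are affordable, so $W\le|E|+(k+\alpha)/2$. Since $|E|+k=O(N)$, the claim follows from (H1).
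\end{proof}

\section{Flights as the building block}\label{sec:flights}

In this section prices are multiplicative, and values are arbitrary nonnegative integers with total $Z$. We are given a family $\cG$ of subsets of $[m]$ that contains $\emptyset$. A staircase is \emph{over} $\cG$ if all its columns belong to $\cG$. We show how to optimize over such staircases with a small increase in cost. Fix $\eta$ such that $1/\eta$ is a positive integer, and put $K=1/\eta^2$.

\begin{definition}
A \emph{flight} is a chain $A_0\subsetneq A_1\subsetneq\dots\subsetneq A_t$ in $\cG$ with $1\le t\le K$. Its \emph{bottom} is $A_0$ and its \emph{top} is $A_t$. In a flight, each column $j$ may either do nothing or \emph{select} one set $A_s$ with $s\ge1$. This selection has \emph{charge} $q_j\,p(A_s)$ and \emph{gain} $v_j(A_s\setminus A_0)$.

A \emph{plan} is a possibly empty sequence of flights, with selections in each. The first bottom must be $\emptyset$, and each later bottom must be the preceding top. The charge and gain of a plan are the sums over all its selections.
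\end{definition}

A column pays for all of $A_s$ but gains only from the rows that are new in this flight. In exchange, its selections in different flights need not be consistent.

\begin{lemma}\label{lem:realize}
Every plan yields a staircase over $\cG$ whose cost is at most the charge of the plan and whose value is at least its gain.
\end{lemma}
\begin{proof}
All sets in the plan lie on one chain. Let $S_j$ be the largest set selected by column $j$, or $\emptyset$ if it selects none. This defines a staircase. If $S_j\neq\emptyset$, its cost $q_jp(S_j)$ is one of the charges of column $j$. The sets $A_s\setminus A_0$ from which this column gains in different flights are disjoint subsets of $S_j$. So its gains total at most $v_j(S_j)$.
\end{proof}

\begin{lemma}\label{lem:plan}
For every staircase $S$ over $\cG$ there is a plan with gain at least $\val(S)$ and charge at most $e^{3\eta}\cost(S)$.
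\end{lemma}
\begin{proof}
Group the nonempty sets $S_j$ by $\lfloor\log_{1+\eta}p(S_j)\rfloor$, and replace each by the largest set in its group. The value does not decrease, and the cost grows by a factor of at most $1+\eta$. Let $A_1\subsetneq\dots\subsetneq A_r$ be the nonempty sets that remain, and let $A_0=\emptyset$. If $r=0$, the empty plan suffices. The sets come from different groups, so $p(A_s)\le(1+\eta)^{s+1-t}p(A_t)$ for $1\le s<t$. Hence
\begin{equation}\label{eq:geom}
\sum_{s<t}p(A_s)\le\frac{1+\eta}{\eta}\,p(A_t)\le\frac2\eta\,p(A_t).
\end{equation}

Choose $a\in[K]$ uniformly at random. Cut the chain $A_0,\dots,A_r$ into flights at the indices $s\equiv a\pmod K$ with $0<s<r$, so that each such $A_s$ is the top of one flight and the bottom of the next. Consider a column $j$ with set $A_t$, where $t\ge1$. It selects $A_t$ in the first flight containing $A_t$, selects the top of every earlier flight, and does nothing in later flights. Its gains add up to $v_j(A_t)$, and its charges add up to
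\[
q_j\Big(p(A_t)+\sum_{s<t,\ s\equiv a\ (\mathrm{mod}\ K)}p(A_s)\Big).
\]
By~\eqref{eq:geom}, the expectation of this quantity is at most $(1+2/(\eta K))\,q_jp(A_t)=(1+2\eta)\,q_jp(A_t)$. So for some $a$ the total charge is at most $(1+\eta)(1+2\eta)\cost(S)\le e^{3\eta}\cost(S)$.
\end{proof}

\begin{lemma}\label{lem:list}
In time $(|\cG|+1)^{O(1/\eta^2)}(|\cI|+Z)^{O(1)}$ one can compute a list of staircases over $\cG$ with the following property. For every staircase $S$ over $\cG$, some listed $S'$ has $\val(S')\ge\val(S)$ and $\cost(S')\le e^{3\eta}\cost(S)$.
\end{lemma}
\begin{proof}
There are at most $(|\cG|+1)^{K+1}$ flights. For a flight $\Phi$ and $z\in\{0,\dots,Z\}$, let $g(\Phi,z)$ be the least charge of selections in $\Phi$ with total gain $z$, or $\infty$ if there are none. Each column has at most $K+1$ options. So the usual knapsack dynamic program, adding one column at a time, computes these numbers.

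Let $D(A,z)$ be the least charge of a plan with gain $z$ whose last top is $A$. The empty plan gives $D(\emptyset,0)=0$, and $D(\emptyset,z)=\infty$ for $z>0$. For $A\ne\emptyset$,
\[
D(A,z)=\min_{\Phi\text{ with top }A}\ \ \min_{0\le z'\le z}\ \big(D(\operatorname{bottom}(\Phi),z')+g(\Phi,z-z')\big).
\]
We fill in this table in order of increasing $|A|$. No plan has gain above $Z$, by Lemma~\ref{lem:realize}. For each finite entry we recover a plan and list the staircase given by Lemma~\ref{lem:realize}. The required property follows from Lemma~\ref{lem:plan}.
\end{proof}

\section{$(1+\epsilon)$-approximation when prices are multiplicative and values are monotone}\label{sec:ptas}

We now assume that prices are multiplicative and values are $w$-monotone. To use Lemma~\ref{lem:list}, we need a small family of row sets, and some spare budget to absorb the increase in cost. Given $\epsilon\in(0,1/2]$, put
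\[
k=\lceil3/\epsilon\rceil,\qquad\delta=1/k,\qquad\eta=\delta/12,\qquad L=w\,\big\lceil\log_{1+\eta}(2m/\eta)\big\rceil .
\]

\subsection{Algorithm}

The algorithm has three steps. Wherever it guesses, it tries all possibilities.

\subsubsection*{Step 1: Rounding values and guessing the core}

Let $v^*$ be the largest value of a cell with price at most $B$. If there is no such cell, or if $v^*=0$, we bid zero and stop. Otherwise we replace each value $v_{ij}$ by
\[
\big\lfloor kmn\cdot\min(v_{ij},v^*)/v^*\big\rfloor .
\]
The new values are integers with total at most $km^2n^2$. They are $w$-monotone, with the same groups and orders. Until the proof of Theorem~\ref{thm:main}, all values are these rounded values.

Guess sets $R\subseteq[m]$ and $C\subseteq[n]$, each of size at most $k$. We call $R\times C$ the \emph{core}.

\subsubsection*{Step 2: Building a menu of row sets}

For $i\notin R$, round $p_i$ up to the nearest integer power $\hat p_i$ of $1+\eta$. For $i\in R$, let $\hat p_i=p_i$. A \emph{strip} consists of the rows outside $R$ that belong to the same monotone group and have the same $\hat p_i$. A \emph{tower} is a possibly empty initial segment of a strip, in the order of its group, which lists the most valuable rows first.

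A \emph{scale} is an integer power $T$ of $2$ such that $\hat p_i/2<T\le m\hat p_i$ for some $i\notin R$. At scale $T$, a strip is \emph{cheap} if its rows have $\hat p_i\le\eta T/m$, \emph{expensive} if they have $\hat p_i\ge2T$, and \emph{middle} otherwise. There are at most $L$ middle strips. Put $u_T=\eta T/L$.

The \emph{menu} $\cF$ consists of all subsets of $R$, together with all sets obtained as follows. Choose a scale $T$, and integers $a_\sigma\ge0$ for the middle strips $\sigma$ with $\sum_\sigma a_\sigma\le3L/\eta$. Then take the union of
\begin{itemize}
\item any subset of $R$;
\item all cheap strips; and
\item for each middle strip $\sigma$, its tallest tower $X$ with $\hat p(X)\le a_\sigma u_T$.
\end{itemize}

\subsubsection*{Step 3: Constructing a staircase from the menu}

Guess pairwise comparable sets in $\cF$ for the columns in $C$. Let $\cG$ consist of the members of $\cF$ that are comparable with all the guessed sets. Apply Lemma~\ref{lem:list} to $\cG$ and the columns outside $C$, with prices $\hat p_iq_j$. Each listed staircase, together with the guessed columns, forms a staircase of the whole table. We call it a \emph{candidate}.

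Over all guesses, the algorithm outputs a candidate of maximum value among those whose cost at the original prices is at most $B$.

\subsection{Analysis}

\begin{lemma}\label{lem:size}
The menu has size $(m/\epsilon)^{O(w\epsilon^{-1}\log(1/\epsilon))}$. It can be listed in time polynomial in this bound and $|\cI|$.
\end{lemma}
\begin{proof}
There are at most $2^k$ subsets of $R$ and at most $m(\log_2m+2)$ scales. At each scale the number of vectors $(a_\sigma)$ is at most
\[
\binom{3L/\eta+L}{L}\le(4e/\eta)^L .
\]
The bound follows because $L=O(w\epsilon^{-1}\log(m/\epsilon))$. All numbers involved have bit length polynomial in $|\cI|/\epsilon$.
\end{proof}

Call a set of rows \emph{stacked} if it meets every strip in a tower. The next lemma rounds stacked sets into the menu. Its last property allows us to round all the columns of a staircase at once.

\begin{lemma}\label{lem:round}
There is a map $\rho$ from stacked sets to $\cF$ such that
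\begin{enumerate}
\item[(a)] $A\subseteq\rho(A)$ and $\rho(A)\cap R=A\cap R$;
\item[(b)] $\hat p(\rho(A)\setminus R)\le(1+2\eta)\,\hat p(A\setminus R)$; and
\item[(c)] if $A\subseteq A'$, then $\rho(A)\subseteq\rho(A')$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $A\subseteq R$, let $\rho(A)=A$. Otherwise let $T$ be the power of $2$ with $T\le\hat p(A\setminus R)<2T$. A row of largest $\hat p_i$ in $A\setminus R$ shows that $T$ is a scale. For each middle strip put
\[
a_\sigma=\big\lceil\hat p(A\cap\sigma)/u_T\big\rceil .
\]
These integers sum to at most $2T/u_T+L\le3L/\eta$. Let $\rho(A)$ be the member of $\cF$ determined by $T$, $(a_\sigma)$ and $A\cap R$.

The set $A$ meets no expensive strip, and in each middle strip it is a tower of price at most $a_\sigma u_T$. This proves (a). The cheap strips add at most $m\cdot\eta T/m=\eta T$ to the price. The middle strips add at most $Lu_T=\eta T$. Since $T\le\hat p(A\setminus R)$, this proves (b).

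For (c), the case $A\subseteq R$ follows from (a). Otherwise let $T\le T'$ be the scales of $A$ and $A'$, and let $(a_\sigma)$ and $(a'_\sigma)$ be their vectors. On $R$ the inclusion follows from (a). Consider a strip $\sigma$ that meets $\rho(A)$. It is not expensive at $T$, and hence not at $T'$. If it is cheap at $T'$, it lies entirely in $\rho(A')$. If not, it is a middle strip at both scales. Since $T'/T$ is an integer, $a'_\sigma u_{T'}$ is a multiple of $u_T$, and it is at least $\hat p(A'\cap\sigma)\ge\hat p(A\cap\sigma)$. Therefore $a'_\sigma u_{T'}\ge a_\sigma u_T$, and the tower of $\rho(A')$ in $\sigma$ contains that of $\rho(A)$.
\end{proof}

We now find the spare budget. One cannot always reduce the total cost by a constant fraction at little loss of value, since the optimum might be a single cell. It is enough to do so outside the core.

\begin{lemma}\label{lem:slack}
Let $W$ be the largest value of a staircase of cost at most $B$. There are sets $R,C$ of size at most $k$ and a staircase $S$ with $\val(S)\ge(1-2\delta)W$, whose cost $x$ inside $R\times C$ and cost $y$ outside $R\times C$ satisfy $x+e^{6\eta}y\le B$.
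\end{lemma}
\begin{proof}
Take a staircase $S^*$ attaining $W$. Let $R$ and $C$ be the sets of rows and columns in which $S^*$ has value more than $\delta W$. Each has size at most $k$. Let $x$ and $y^*$ be the costs of $S^*$ inside and outside $R\times C$, so that $x+y^*\le B$. If $y^*=0$, take $S=S^*$.

Otherwise, either the rows outside $R$ or the columns outside $C$ account for a cost $y_1\ge y^*/2$ in $S^*$. The two cases are symmetric, so consider rows. Sort the rows outside $R$ that meet $S^*$ by increasing ratio of their value in $S^*$ to their cost in $S^*$. Delete the shortest initial segment whose cost is at least $\delta y_1$. What remains is a staircase $S$ with the same core cells.

The deleted rows other than the last account for less than a $\delta$ fraction of $y_1$. They have the lowest ratios, so their value is at most $\delta W$. The last deleted row is outside $R$, so its value is also at most $\delta W$. Finally, $y\le(1-\delta/2)y^*=(1-6\eta)y^*\le e^{-6\eta}y^*$.
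\end{proof}

\begin{lemma}\label{lem:candidate}
Some candidate has cost at most $B$ and value at least $(1-2\delta)W$.
\end{lemma}
\begin{proof}
Take $R,C,S,x,y$ from Lemma~\ref{lem:slack}, and consider this guess of the core. In every column $j$ and strip $\sigma$, replace $S_j\cap\sigma$ by the tower of the same size. Leave $S_j\cap R$ unchanged, and call the resulting stacked set $A_j$. The sets $A_j$ are still nested. Monotonicity gives $v_j(A_j)\ge v_j(S_j)$, and we have
\[
\hat p(A_j\setminus R)=\hat p(S_j\setminus R)\le(1+\eta)\,p(S_j\setminus R).
\]

By Lemma~\ref{lem:round}, $S'=(\rho(A_1),\dots,\rho(A_n))$ is a staircase over $\cF$ with $\val(S')\ge\val(S)$. It agrees with $S$ in the rows of $R$, whose prices were not rounded. At prices $\hat p_iq_j$, it therefore costs exactly $x$ inside the core, and at most $(1+\eta)(1+2\eta)y\le e^{3\eta}y$ outside it.

One guess in Step 3 assigns $S'_j$ to each $j\in C$. For this guess, the other columns of $S'$ form a staircase over $\cG$. By Lemma~\ref{lem:list}, we can replace them by a listed staircase, losing no value and multiplying their cost by at most $e^{3\eta}$. These columns lie entirely outside the core. So the resulting candidate costs at most $x+e^{6\eta}y\le B$ at prices $\hat p_iq_j$, and no more at the original prices.
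\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Suppose that prices are multiplicative and values are $w$-monotone. For every $\epsilon\in(0,1/2]$, the algorithm finds multipliers that spend at most $B$ and obtain value at least $(1-\epsilon)\MOPT$. It is deterministic and runs in time
\[
(m/\epsilon)^{O(w\epsilon^{-3}\log(1/\epsilon))}\; n^{O(1/\epsilon)}\;|\cI|^{O(1)}.
\]
\end{theorem}
\begin{proof}
If the algorithm stops in Step 1, then $\MOPT=0$. Otherwise its output is a staircase of cost at most $B$, which we convert to multipliers as in Section 1.1.

Put $\mu=v^*/(kmn)$. For every cell of price at most $B$, the original value exceeds $\mu$ times the rounded value by an amount in $[0,\mu)$. A single cell is a staircase, so $v^*\le\MOPT$. Hence $\mu W\ge\MOPT-mn\mu\ge(1-\delta)\MOPT$. By Lemma~\ref{lem:candidate}, the original value of the output is at least
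\[
(1-2\delta)\mu W\ge(1-3\delta)\MOPT\ge(1-\epsilon)\MOPT .
\]

There are at most $(m+1)^k(n+1)^k$ guesses in Step 1, and at most $|\cF|^k$ guesses in Step 3 for each of them. Every guess leads to one application of Lemma~\ref{lem:list}, with $|\cG|\le|\cF|$ and $Z\le km^2n^2$. The running time now follows from Lemma~\ref{lem:size}.
\end{proof}

\section{Conclusion and open problems}

With multiplicative prices and monotone values, the best multiplicative bid can be approximated to any fixed accuracy in polynomial time. Under the complexity assumptions stated above, the scheme cannot be made fully polynomial or efficient, and it does not extend to arbitrary values, arbitrary prices or three features.

The exponent $O(\epsilon^{-3}\log(1/\epsilon))$ is too large for practical use, and we have not shown it to be optimal. Moreover, when every price is tiny compared with the budget, our results exclude an FPTAS but leave open the existence of an EPTAS. It also remains to determine the approximability of $\MOPT$ for multiplicative prices and arbitrary values, where Lemma~\ref{lem:apx} gives only a constant lower bound.

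\end{document}
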